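\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,left=0.8in,right=0.8in,top=1in,bottom=1in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof for lacunary elliptic maximal operators]{A short proof of the Kim--Oh theorem on lacunary elliptic maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Oh determined the real $2\times2$ matrices $A$ for which the lacunary circular and elliptic maximal operators twisted by $A$ are bounded on $L^p(\bR^3)$, $1<p<\infty$. We give a short proof of their theorem that uses neither the group Fourier transform nor oscillatory integral operators, and that treats symmetric and non-symmetric matrices together. The condition on $A$ is read off from a single $3\times3$ Jacobian.
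\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

Lacunary maximal functions on the Heisenberg group are well understood for one-parameter dilations \cite{BHRT,RSS,GHW}. Kim and Oh \cite{KO} studied a two-parameter problem, in which the axes of an ellipse are dilated independently and the symplectic form is replaced by an arbitrary bilinear form. The purpose of this paper is to simplify the proof of their characterization of $L^p$ boundedness.

Let $A=(a_{ij})$ be a real $2\times2$ matrix and let $\sigma$ be normalized arc length on $S^1$. For $K=(k_1,k_2)\in\bZ^2$ put $t_K=\diag(2^{k_1},2^{k_2})$ and
\[
E_Kf(x,u)=\int_{S^1}f(x-t_Ky,\;u-x^tAt_Ky)\,d\sigma(y),\qquad (x,u)\in\bR^2\times\bR .
\]
The circular and elliptic maximal operators are
\[
\mathcal E^1_Af=\sup_{k\in\bZ}|E_{(k,k)}f|,\qquad \mathcal E^2_Af=\sup_{K\in\bZ^2}|E_Kf| .
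\]
Call $K$ \emph{degenerate} if $t_KAt_K$ is a nonzero multiple of the identity. The first two theorems show that degenerate indices are the only obstruction to boundedness.

\begin{theorem}\label{unb}
If $\Lambda\subset\bZ^2$ contains infinitely many degenerate indices, then $f\mapsto\sup_{K\in\Lambda}|E_Kf|$ is unbounded on $L^p(\bR^3)$ for every $0<p<\infty$.
\end{theorem}

\begin{theorem}\label{bdd}
For every $A$ and every $1<p\le\infty$,
\[
\Big\|\sup_{K\ \mathrm{nondegenerate}}|E_Kf|\Big\|_p\le C_{A,p}\|f\|_p .
\]
\end{theorem}

Listing the degenerate indices then gives the main theorem of \cite{KO}.

\begin{theorem}[Kim--Oh]\label{main}
Let $1<p<\infty$.
\begin{enumerate}
\item $\mathcal E_A^1$ is bounded on $L^p(\bR^3)$ if and only if $A\notin\{cI:c\ne0\}$.
\item $\mathcal E_A^2$ is bounded on $L^p(\bR^3)$ if and only if $A\notin\{\diag(c,2^{2a}c):c\neq0,\ a\in\bZ\}$.
\end{enumerate}
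\end{theorem}

\begin{remark}
A skew-symmetric matrix has no degenerate index. Thus Theorem \ref{bdd} contains the estimate on the Heisenberg group \cite[Theorem 1.2]{KO}, while Theorem \ref{unb} contains \cite[Theorem 1.1]{KO}.
\end{remark}

\subsection*{Historical remark}
The Euclidean lacunary spherical maximal theorem goes back to C.~P.~Calder\'on \cite{CPC}. Duoandikoetxea and Rubio de Francia \cite{DR} extended it to measures with Fourier decay, and Ricci and Stein \cite{RS92} treated multiparameter dilations. The bootstrap from $L^2$ to $L^p$ in such problems comes from Nagel, Stein and Wainger \cite{NSW}.

On nilpotent groups, Christ \cite{Ch85} and Ricci and Stein \cite{RS88} replaced Fourier decay by the regularity of iterated convolutions, which they exploited through repeated $T^*T$ arguments. Govindan Sheri, Hickman and Wright \cite{GHW} used this method to prove a general one-parameter lacunary maximal theorem. Their paper is the closest in method to ours, but its theorem concerns dilates of one fixed measure and does not cover $\mathcal E_A^2$. Other noncommutative multiparameter maximal theorems are due to Christ \cite{Ch92}, to Stein and Street \cite{SS}, and, for polynomial surfaces in the Heisenberg group, to Jeon, Kim and Oh \cite{JKO}.

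The proof in \cite{KO} has two branches. For non-symmetric $A$, the group Fourier transform leads to oscillatory integral operators with degenerate phases, which are estimated through further decompositions. For symmetric $A$, the proof uses lifting and shifted maximal operators. Both branches invoke the multiparameter theorem of \cite{RS92}.

\subsection*{This paper}
From \cite{KO} we keep the splitting into low and high frequencies, the domination of the low frequencies by commutative maximal operators, and the idea of the counterexample. The simplification comes from three observations.
\begin{itemize}
\item After rescaling, $E_K$ is the average $E$ over the unit circle for a normalized multiple of $t_KAt_K$. The $T^*T$ method of \cite{Ch85,RS88,GHW} applies uniformly in $K$, because of one explicit formula for the Jacobian associated with $EE^*E$.
\item We form the low frequency operators on two abelian planes instead of two lines. They then absorb the diagonal entries of $A$, and no shifted maximal operator appears.
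\item The noncommutativity of the two frequency decompositions is controlled by a triangle inequality for commutators.
\end{itemize}
Apart from elementary $L^2$ theory, we quote only the Hardy--Littlewood maximal theorem, the Marcinkiewicz multiplier theorem, Khintchine's inequality and Riesz--Thorin interpolation.

Section \ref{sLP} sets up the Littlewood--Paley operators. Section \ref{sstr} reduces Theorem \ref{bdd} to three propositions, which are proved in Sections \ref{sL2}--\ref{slow}. Theorems \ref{unb} and \ref{main} are proved in Section \ref{sfin}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of the functions and scales involved. Unmarked norms denote the $L^2$ operator norm for operators and the total variation for measures. The torus $\bT=\bR/2\pi\bZ$ carries the probability measure $d\theta$, and $e(\theta)=(\cos\theta,\sin\theta)$. All homomorphisms are continuous. We fix an even, nonnegative $\phi\in C_c^\infty(\bR^2)$, supported in the unit disc, with $\int\phi=1$.

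\section{Transference and Littlewood--Paley theorem on the group $G_A$}\label{sLP}

Let $G=G_A$ be $\bR^2\times\bR$ with the group law
\[
(x,u)(y,u')=(x+y,\;u+u'+x^tAy).
\]
The operators $R(h)f(g)=f(gh)$ are isometries of every $L^p(\bR^3)$, and $R(g)R(h)=R(gh)$. Hence $\int R(h)\,d\mu(h)$ has norm at most $\|\mu\|$ on $L^p$ for $1\le p\le\infty$. We call this operator an \emph{average} if $\mu$ is a probability measure. Since $\sigma$ is even,
\[
E_K=\int_\bT R(t_Ke(\theta),0)\,d\theta .
\]
We recall the transference principle of A.~P.~Calder\'on \cite{APC}.

\begin{lemma}\label{transf}
Let $\gamma:\bR^n\to G$ be a homomorphism, let $\mu_j$ be finitely many compactly supported finite signed measures on $\bR^n$, and let $1\le p<\infty$. If $F\mapsto\sup_j|\int F(\cdot+y)\,d\mu_j(y)|$ has norm $C$ on $L^p(\bR^n)$, then $f\mapsto\sup_j|\int R(\gamma(y))f\,d\mu_j(y)|$ has norm at most $C$ on $L^p(G)$.
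\end{lemma}

\begin{proof}
Let the supports lie in $\{|y|\le L_0\}$. Apply the hypothesis to $F(y)=f(g\gamma(y))\mathbf 1_{|y|\le L+L_0}$, restrict the left side to the ball of radius $L$, and integrate the $p$th powers in $g$. This gives the bound $C(1+L_0/L)^{n/p}$. Let $L\to\infty$.
\end{proof}

Given a homomorphism $\zeta:\bR^2\to G$, not necessarily injective, put $\zeta^k(w)=\zeta(2^kw_1,4^kw_2)$ and
\[
P_k=\int R(\zeta^k(w))\phi(w)\,dw,\qquad Q_k=P_{k-1}-P_k,\qquad
Mf=\sup_{k\in\bZ}\int_{[-2,2]^2}R(\zeta^k(w))|f|\,dw .
\]
The operators $P_k$ and $Q_k$ are self-adjoint, and $I-P_k=\sum_{\ell\ge0}Q_{k-\ell}$ strongly on $L^p$ for $1\le p<\infty$. The function $\psi(w)=8\phi(2w_1,4w_2)-\phi(w)$ has integral zero and is supported in the unit disc. Directly from the definitions,
\begin{gather}
Q_k=\int R(\zeta^k(w))\psi(w)\,dw=\int\big(R(\zeta^k(w))-I\big)\psi(w)\,dw,\label{Q}\\
R(\zeta^k(v))P_k|f|\lesssim Mf\qquad\text{for } v\in[-1,1]^2.\label{absorb}
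\end{gather}
For several homomorphisms $\zeta_1,\dots,\zeta_n$, we denote these operators by $P^i_k$, $Q^i_k$ and $M^i$.

\begin{lemma}\label{LP}
Let $1<p<\infty$. Each $M^i$ is bounded on $L^p$, and
\[
\Big\|\Big(\sum_{K\in\bZ^n}|Q^n_{k_n}\cdots Q^1_{k_1}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\]
\end{lemma}

\begin{proof}
The Euclidean version of $M^i$ is dominated by a composition of two Hardy--Littlewood maximal operators. So Lemma \ref{transf} and monotone convergence give the first claim.

Consider a finite sum $m(\xi)=\sum_k\pm\widehat\psi(2^k\xi_1,4^k\xi_2)$. Each $\xi^\alpha\partial^\alpha\widehat\psi$ is a Schwartz function vanishing at $0$. Therefore $|\xi^\alpha\partial^\alpha m|\lesssim1$ for $\alpha\in\{0,1\}^2$, and these bounds make $m$ an $L^p$ multiplier by the Marcinkiewicz theorem \cite[Chapter IV, \S6]{St}. By Lemma \ref{transf}, the finite sums $\sum_k\pm Q_k^i$ are uniformly bounded on $L^p(G)$. Compose $n$ such sums with independent random signs and apply Khintchine's inequality in $n$ parameters \cite[Appendix D]{St}.
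\end{proof}

\section{Structure of the proof for Theorem \ref{bdd}}\label{sstr}

The proof rests on the following criterion.

\begin{proposition}\label{crit}
Let $\zeta_1,\dots,\zeta_n:\bR^2\to G$ be homomorphisms, let $T_K$ be averages indexed by $K\in\Lambda\subset\bZ^n$, and let $1<p\le2$. Suppose that, for some $\varepsilon>0$ and every $i$,
\begin{gather}
\big\|T_K\big(R(\zeta_i^{k_i}(w))-I\big)\big\|\lesssim|w|^\varepsilon\qquad(K\in\Lambda,\ w\in\bR^2),\label{H1}\\
\Big\|\sup_{K\in\Lambda}T_KP^i_{k_i}|f|\Big\|_p\lesssim\|f\|_p .\label{H2}
\end{gather}
Then $\|\sup_{K\in\Lambda}|T_Kf|\|_p\lesssim\|f\|_p$.
\end{proposition}

We apply it to $T_K=E_K$ with $n=2$ and
\begin{equation}\label{zeta}
\zeta_1(w)=\Big(w_1,\,0,\,\frac{a_{11}}2(w_1^2-w_2)\Big),\qquad
\zeta_2(w)=\Big(0,\,w_1,\,\frac{a_{22}}2(w_1^2-w_2)\Big).
\end{equation}
These maps are homomorphisms by the group law. They are chosen so that
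\[
\zeta_1(s,s^2)=(s,0,0),\qquad \zeta_2(s,s^2)=(0,s,0).
\]

\begin{proposition}\label{high}
If $A\ne0$, then $E_K$ and the maps \eqref{zeta} satisfy \eqref{H1} uniformly over all nondegenerate $K$.
\end{proposition}

\begin{proposition}\label{low}
For every $A$ and $1<p\le2$, $E_K$ and the maps \eqref{zeta} satisfy \eqref{H2} with $\Lambda=\bZ^2$.
\end{proposition}

The three propositions prove Theorem \ref{bdd} for $A\neq0$ and $1<p\le2$. The untwisted case $A=0$ is Lemma \ref{comm} below, with $\gamma(y)=(y,0)$ and $\Gamma(\theta)=e(\theta)$. The case $p=\infty$ is trivial, and interpolation gives $2<p<\infty$.

\section{Proof of Proposition \ref{high}; the $L^2$ estimate}\label{sL2}

\subsection{An integration by parts}
For $m\in\{1,3\}$, let $\mathcal P_m$ be the space of maps $\Phi:\bT^m\to\bR^m$ whose components are trigonometric polynomials of degree at most $2$ in each variable. This space is finite dimensional, so the supremum norm controls derivatives. Let $\mu_\Phi$ be the image of $d\theta$ under $\Phi$. Estimates of the following kind are well known; compare \cite{RS88,Da}.

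\begin{lemma}\label{TV}
Let $\Phi\in\mathcal P_m$ satisfy $\|\Phi\|_\infty\le C_0$ and $\|\det D\Phi\|_\infty\ge1/C_0$. Then, with $C$ depending only on $C_0$,
\[
\|\mu_\Psi-\mu_\Phi\|\le C\|\Psi-\Phi\|_\infty^{1/72}\qquad\text{for all }\Psi\in\mathcal P_m .
\]
\end{lemma}

\begin{proof}
The Jacobian $J=\det D\Phi$ has degree at most $6$ in each variable. We first show that
\begin{equation}\label{sub}
\int_{\bT^m}|J|^{-1/24}\,d\theta\lesssim1 .
\end{equation}
Let $q\not\equiv0$ be a complex trigonometric polynomial of degree at most $6$ in one variable. Factoring it gives
\[
|q(\theta)|\ge\|q\|_\infty\prod_j\frac{|e^{i\theta}-z_j|}{1+|z_j|}
\]
with at most $12$ factors. The power $-1/2$ of each factor has integral bounded uniformly in $z_j\in\mathbb C$. By H\"older's inequality, $\int|q|^{-1/24}\lesssim\|q\|_\infty^{-1/24}\le|c|^{-1/24}$ for every Fourier coefficient $c$ of $q$. Applying this in one variable after another bounds the left side of \eqref{sub} by $C|c|^{-1/24}$ for every Fourier coefficient $c$ of $J$. The largest coefficient gives \eqref{sub}.

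We may assume that $\delta=\|\Psi-\Phi\|_\infty$ is positive and small. Put $\eta=\delta^{1/3}$ and $\Phi_s=\Phi+s(\Psi-\Phi)$ for $0\le s\le1$. Let $\chi=\chi_0(J/\eta)$, where $\chi_0:\bR\to[0,1]$ is smooth, vanishes on $[-1,1]$, and equals $1$ outside $[-2,2]$. By \eqref{sub}, $\int(1-\chi)\lesssim\eta^{1/24}$.

On the support of $\chi$ we have $|\det D\Phi_s|\ge\eta-C\delta\ge\eta/2$. By Cramer's rule, the vector field $V_s=\chi\,(D\Phi_s)^{-1}(\Psi-\Phi)$ is smooth and satisfies $|\operatorname{div}V_s|\lesssim\delta\eta^{-2}=\eta$. For $F\in C_c^1(\bR^m)$ with $|F|\le1$,
\[
\frac d{ds}\int\chi\,F(\Phi_s)\,d\theta=\int V_s\cdot\nabla(F\circ\Phi_s)\,d\theta=-\int F(\Phi_s)\operatorname{div}V_s\,d\theta=O(\eta).
\]
Hence $|\int (F(\Psi)-F(\Phi))\,d\theta|\lesssim\eta+\eta^{1/24}\lesssim\delta^{1/72}$.
\end{proof}

\subsection{Rescaling}
Let $r>0$ be the sum of the absolute values of the entries of $t_KAt_K$, and put
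\[
B=(b_{ij})=r^{-1}t_KAt_K,\qquad \kappa(B)=|b_{12}|+|b_{21}|+|b_{11}-b_{22}| .
\]
The matrix $B$ depends only on $k_1-k_2$, and $\kappa(B)=0$ exactly when $K$ is degenerate. Moreover,
\[
1-\kappa(B)\le2\min(|b_{11}|,|b_{22}|)\longrightarrow0\qquad\text{as }|k_1-k_2|\to\infty .
\]
Indeed, either $a_{11}a_{22}=0$ and the minimum vanishes, or $b_{11}/b_{22}=4^{k_1-k_2}a_{11}/a_{22}$ with $|b_{ii}|\le1$. Consequently
\begin{equation}\label{kappa}
\kappa(B)\ge c_A>0\qquad\text{for all nondegenerate }K.
\end{equation}

The map $(x,u)\mapsto(t_K^{-1}x,u/r)$ is an isomorphism $G_A\to G_B$ with constant Jacobian. It carries $E_K$ to the operator $E=\int R(e(\theta),0)\,d\theta$ on $G_B$. It carries $\zeta_i^{k_i}(w)$ to the point \eqref{zeta} with $b_{ii}$ in place of $a_{ii}$, whose Euclidean norm is $O(|w|)$ for $|w|\le1$. Since \eqref{H1} is trivial for $|w|>1$, it suffices to prove that on $G_B$
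\begin{equation}\label{unit}
\|ED\|\lesssim|h|^{1/288},\qquad\text{where }D=R(h)-I .
\end{equation}

\subsection{Proof of \eqref{unit}}
Since $\|E\|\le1$ and $\|D\|\le2$, two applications of $\|S\|^2=\|S^*S\|$ give
\begin{equation}\label{TT}
\|ED\|^4\le4\|E^*ED\|^2\le8\|EE^*ED\| .
\end{equation}
Write $B(x,y)=x^tBy$ and $e_j=e(\theta_j)$. As $(y,0)^{-1}=(-y,B(y,y))$, we have $EE^*E=\int_{\bT^3}R(\Phi(\theta))\,d\theta$, where
\[
\Phi(\theta)=(e_1,0)(e_2,0)^{-1}(e_3,0)=\big(e_1-e_2+e_3,\;B(e_1-e_2,\,e_3-e_2)\big).
\]
Let $\Psi(\theta)$ be the group product $\Phi(\theta)h$. Then $\Phi,\Psi\in\mathcal P_3$, and
\begin{equation}\label{TVb}
\|\Phi\|_\infty\lesssim1,\qquad\|\Psi-\Phi\|_\infty\lesssim|h|,\qquad\|EE^*ED\|\le\|\mu_\Psi-\mu_\Phi\| .
\end{equation}
We evaluate the Jacobian at $\theta=(\alpha,\alpha+\pi,\alpha+\pi/2)$. With $y=e(\alpha)$ and $z=e'(\alpha)$,
\[
\partial_1\Phi=\big(z,\,B(z,y+z)\big),\qquad
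\partial_2\Phi=\partial_1\Phi+\big(0,\,2B(y,z)\big),\qquad
\partial_3\Phi=\big(-y,\,-2B(y,y)\big).
\]
The vectors $y,z$ are orthonormal, so
\[
|\det D\Phi|=2|B(y,z)|=2\big|b_{12}\cos^2\alpha-b_{21}\sin^2\alpha+(b_{22}-b_{11})\sin\alpha\cos\alpha\big| .
\]
Taking $\alpha=0,\pi/2,\pi/4$ gives $\|\det D\Phi\|_\infty\gtrsim\kappa(B)$. By \eqref{kappa}, Lemma \ref{TV} applies uniformly in $K$. Together with \eqref{TT} and \eqref{TVb}, it yields \eqref{unit}. \qed

\section{Proof of Proposition \ref{crit} and bootstrap argument}\label{sboot}

We may assume that $\Lambda$ is finite, provided that our bounds do not depend on it. For $\ell\in\bZ_{\ge0}^n$, put $|\ell|=\sum_i\ell_i$ and
\[
D_K^\ell=T_KQ^n_{k_n-\ell_n}\cdots Q^1_{k_1-\ell_1},\qquad S_\ell f=\Big(\sum_{K\in\Lambda}|D_K^\ell f|^2\Big)^{1/2}.
\]
We first prove that, for some $c>0$,
\begin{equation}\label{decay}
\|S_\ell f\|_2\lesssim2^{-c|\ell|}\|f\|_2 .
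\end{equation}

\subsection{Commutators}
Fix $K$ and $L\ge1$. Let $h=\zeta_i^{k_i}(w)$ with $|w|\le1$. Let $g$ be a product of at most $2n$ elements of the form $\zeta_j^{k_j}(v)$, with $1\le j\le n$ and $|v|\le L$. We claim that
\begin{equation}\label{conj}
\|T_KR(g)(R(h)-I)\|\lesssim(L|w|)^{\varepsilon/2}.
\end{equation}
For $a\in G$ put $\rho(a)=\|T_K(R(a)-I)\|$. The identity $R(ab)-I=(R(a)-I)R(b)+R(b)-I$ shows that
\[
\rho(ab)\le\rho(a)+\rho(b).
\]
The left side of \eqref{conj} equals $\rho(ghg^{-1})\le\rho([g,h])+\rho(h)$, where $[g,h]=ghg^{-1}h^{-1}$. By \eqref{H1}, $\rho(h)\lesssim|w|^\varepsilon\le(L|w|)^{\varepsilon/2}$.

The commutator is given by
\[
[(x,u),(y,u')]=(0,\,x^t(A-A^t)y).
\]
It is multiplicative in $g$, so in estimating $\rho([g,h])$ we may assume that $g=\zeta_j^{k_j}(v)$ and $v,w\neq0$. The $\bR^2$ component of each $\zeta_j$ is linear. Hence $[g,h]$ is unchanged when $(v,w)$ is replaced by $(sv,w/s)$. Choose $s$ so that both vectors have length $(|v||w|)^{1/2}$. Applying \eqref{H1} to the four factors of the commutator gives $\rho([g,h])\lesssim(|v||w|)^{\varepsilon/2}$, which proves \eqref{conj}.

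\subsection{Proof of \eqref{decay}}
For $K,K'\in\Lambda$, put $m_i=|k_i-k_i'|+\ell_i$ and $s_i=m_1+\dots+m_i$, with $s_0=0$. We have
\[
D_K^\ell(D_{K'}^\ell)^*=T_K\,Q^n_{k_n-\ell_n}\cdots Q^1_{k_1-\ell_1}\,Q^1_{k_1'-\ell_1}\cdots Q^n_{k_n'-\ell_n}\,T_{K'}^* .
\]
Fix $i$. By taking adjoints if necessary, assume that $k_i'\le k_i$. By \eqref{Q}, the factor $Q^i_{k_i'-\ell_i}=Q^i_{k_i-m_i}$ is an integral of operators $R(\zeta_i^{k_i}(w))-I$ with $|w|\le2^{-m_i}$. The product of the factors between $T_K$ and this one is an integral of operators $R(g)$, with $g$ as in \eqref{conj} and $L=4^{s_{i-1}}$. Both integrals are against measures of bounded total variation, and the factors further to the right have bounded norm. Thus \eqref{conj} gives
\[
\|D_K^\ell(D_{K'}^\ell)^*\|\lesssim(4^{s_{i-1}}2^{-m_i})^{\varepsilon/2}=2^{-\varepsilon(s_i-3s_{i-1})/2}\qquad(1\le i\le n).
\]
Since $s_n=\sum_i3^{n-i}(s_i-3s_{i-1})$, some $i$ satisfies $s_i-3s_{i-1}\ge3^{-n}s_n$. With $c=3^{-n}\varepsilon/4$, we obtain
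\[
\|D_K^\ell(D_{K'}^\ell)^*\|\lesssim2^{-2c|\ell|}\,2^{-2c\sum_i|k_i-k_i'|}.
\]
By Schur's test, the operator matrix $(D_K^\ell(D_{K'}^\ell)^*)_{K,K'}$ has norm $O(2^{-2c|\ell|})$ on $\ell^2(\Lambda;L^2)$. This matrix is $UU^*$ for $Uf=(D_K^\ell f)_K$, so \eqref{decay} follows.

\subsection{The bootstrap}
We use the argument of \cite{NSW} in a one-step form, as in the principle of Christ presented in \cite{Ca}. Let $N<\infty$ be the norm of $f\mapsto\sup_{K\in\Lambda}|T_Kf|$ on $L^p$. The map $(f_K)\mapsto(T_Kf_K)$ has norm at most $1$ on $L^1(\ell^1)$. By positivity, it has norm at most $N$ on $L^p(\ell^\infty)$. By Riesz--Thorin interpolation for mixed norms \cite{BP}, its norm on $L^q(\ell^2)$ is at most $N^{1/2}$, where $1/q=(1+1/p)/2$. Note that $1<q<p$. Lemma \ref{LP} now gives
\[
\|S_\ell f\|_q\lesssim N^{1/2}\|f\|_q .
\]
Since $1/p=(2-p)/q+(p-1)/2$, interpolation with \eqref{decay} yields
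\begin{equation}\label{Sp}
\|S_\ell f\|_p\lesssim N^{1-p/2}\,2^{-c(p-1)|\ell|}\|f\|_p .
\end{equation}

Put $H_i=I-P^i_{k_i}$. Telescoping gives $I=\sum_iP^i_{k_i}H_{i-1}\cdots H_1+H_n\cdots H_1$, and therefore
\[
T_Kf=\sum_{i=1}^nT_KP^i_{k_i}H_{i-1}\cdots H_1f+\sum_{\ell}D_K^\ell f .
\]
By \eqref{absorb}, $|H_{i-1}\cdots H_1f|\lesssim(I+M^{i-1})\cdots(I+M^1)|f|$, and the right side does not depend on $K$. So \eqref{H2} and Lemma \ref{LP} control the supremum of the first sum. The second sum is dominated by $\sum_\ell S_\ell f$. By \eqref{Sp},
\[
N\le C+CN^{1-p/2},
\]
which bounds $N$ independently of $\Lambda$. \qed

\section{Proof of Proposition \ref{low}; low frequencies}\label{slow}

The next lemma is a transferred special case of \cite[Theorem 3.2]{RS92}. It follows quickly from what we have already proved.

\begin{lemma}\label{comm}
Let $\gamma:\bR^n\to G$ be a homomorphism. Let $\Gamma_1,\dots,\Gamma_n:\bT\to[-1,1]$ be trigonometric polynomials of degree at most $2$ such that $1,\Gamma_1,\dots,\Gamma_n$ are linearly independent, and put
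\[
T_K=\int_\bT R\big(\gamma(2^{k_1}\Gamma_1(\theta),\dots,2^{k_n}\Gamma_n(\theta))\big)\,d\theta .
\]
Then $f\mapsto\sup_{K\in\bZ^n}|T_Kf|$ is bounded on $L^p$ for $1<p\le2$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. We check the hypotheses of Proposition \ref{crit} for $\zeta_i(w)=\gamma(0,\dots,w_1,\dots,0)$, with $w_1$ in the $i$th place. By \eqref{absorb}, $T_KP^i_{k_i}|f|\lesssim T_K'M^if$, where $T_K'$ is obtained from $T_K$ by setting the $i$th argument of $\gamma$ equal to $0$. Thus \eqref{H2} follows from the induction hypothesis.

Let $m(\xi)=\int e^{i\xi\cdot\Gamma(\theta)}d\theta$. For each unit vector $\omega$, the function $\Phi=\omega\cdot\Gamma$ is nonconstant, so $\|\Phi'\|_\infty\gtrsim1$ by compactness of the sphere. For $\lambda>0$, Lemma \ref{TV} with $\Psi=\Phi+\pi/\lambda$ gives
\[
2|m(\lambda\omega)|=\Big|\int e^{i\lambda s}\,d(\mu_\Phi-\mu_\Psi)(s)\Big|\lesssim\lambda^{-1/72}.
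\]
By Lemma \ref{transf} and Plancherel's theorem, the left side of \eqref{H1} is at most
\[
\sup_\xi|m(\xi)|\,|e^{iw_1\xi_i}-1|\lesssim|w|^{1/72}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}]
Let $\zeta_1,\zeta_2$ be as in \eqref{zeta}. The map $\gamma(z)=\zeta_2(z_1,z_2)\,(0,0,-a_{21}z_3)$ is a homomorphism $\bR^3\to G$, because its last factor is central. Since $(0,y_2,0)(y_1,0,0)=(y_1,y_2,a_{21}y_1y_2)$, we have
\[
(y_1,y_2,0)=\gamma(y_2,y_2^2,y_1y_2)\,\zeta_1(y_1,y_1^2).
\]
For $y=t_Ke(\theta)$, the last factor is $\zeta_1^{k_1}(\cos\theta,\cos^2\theta)$. Hence \eqref{absorb} gives
\[
E_KP^1_{k_1}|f|\lesssim\int_\bT R\big(\gamma(2^{k_2}\sin\theta,\;2^{2k_2}\sin^2\theta,\;2^{k_1+k_2}\sin\theta\cos\theta)\big)M^1f\,d\theta .
\]
The functions $1$, $\sin\theta$, $\sin^2\theta$, $\sin\theta\cos\theta$ are linearly independent. So Lemmas \ref{comm} and \ref{LP} give \eqref{H2} for $i=1$. For $i=2$, interchange the indices $1$ and $2$, and interchange sine and cosine.
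\end{proof}

This completes the proof of Theorem \ref{bdd}.

\section{Proofs of Theorems \ref{unb} and \ref{main}; unboundedness and characterization}\label{sfin}

\subsection*{Proof of Theorem \ref{unb}}
We adapt the example in \cite[Section 6]{KO}. Choose $N$ degenerate indices $K\in\Lambda$ and write $t_KAt_K=\lambda_KI$. Then $A$ is diagonal, and the numbers $\lambda_K=4^{k_1}a_{11}=4^{k_2}a_{22}\neq0$ are distinct. The function $\tau(x,u)=u-\frac12x^tAx$ satisfies
\[
\tau(x-t_Ky,\;u-x^tAt_Ky)=\tau(x,u)-\lambda_K/2\qquad(y\in S^1).
\]
Let $L$ exceed the semiaxes of the $N$ ellipses. Take $\delta>0$ so small that the $N$ intervals $\lambda_K/2+[-\delta,\delta]$ are disjoint. Choose a smooth function $f:\bR^3\to[0,1]$ that equals $1$ on $\{|x|\le2L,\ |\tau|\le\delta\}$ and is supported in $\{|x|\le3L,\ |\tau|\le2\delta\}$.

Then $\|f\|_p^p\le36\pi L^2\delta$. On the other hand, $E_Kf=1$ on $\{|x|\le L,\ |\tau-\lambda_K/2|\le\delta\}$. These $N$ sets are disjoint and each has measure $2\pi L^2\delta$. Therefore
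\[
\Big\|\sup_{K\in\Lambda}|E_Kf|\Big\|_p^p\ge\frac N{18}\|f\|_p^p ,
\]
and $N$ is arbitrary. \qed

\subsection*{Proof of Theorem \ref{main}}
If $A=cI$ with $c\ne0$, every index $(k,k)$ is degenerate. For any other $A$, none of these indices is degenerate. So Theorems \ref{unb} and \ref{bdd} give (1).

An index $K$ is degenerate exactly when $A=\diag(c,2^{2(k_1-k_2)}c)$ for some $c\ne0$. If $A=\diag(c,2^{2a}c)$ with $c\neq0$ and $a\in\bZ$, every index with $k_1-k_2=a$ is therefore degenerate. For any other $A$, there is no degenerate index. The same two theorems give (2). \qed

\end{document}
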